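\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\divv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Universality for Galois groups of points on curves]{A universality theorem for\\ Galois groups of points on curves}
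\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. For a curve $C/K$ and a transitive group
$G \le S_n$, write $C_G(K)$ for the set of Galois orbits of degree $n$
points on $C$ with Galois group $G$. Khawaja and Siksek showed, for
primitive $G$ and under hypotheses on the genus and the Jacobian,
that all but finitely many of these orbits are fibres of one map
$C \to \PP^1$. We prove that without primitivity every projective
variety occurs in the role of $\PP^1$. Given a projective variety
$V/K$, we construct a group $G$ and curves $C$ of arbitrarily large
genus for which an immersion identifies $V(K)$ with $C_G(K)$, up to
finitely many elements.

We also reduce Hilbert's tenth problem over $K$ to the problem of deciding
whether a given group occurs for infinitely many points on a given
curve. By the recent negative solution of Hilbert's tenth problem
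over $\Q$, the latter problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Infinite families of points of a given degree on a curve are very
constrained. By a theorem of Faltings \cite{Faltings94}, they are
parametrized by projective spaces and abelian varieties. This
underlies the classification results of Harris and Silverman
\cite{HS}, Abramovich and Harris \cite{AH}, and Kadets and Vogt
\cite{KV}; see \cite{VVsurvey} for a survey. Khawaja and Siksek
\cite{KS} raised the finer question of which Galois groups occur for
infinitely many low degree points. Several positive results are now
known. Rawson \cite{Rawson} and Dolorfino \cite{Dolorfino} give
conditions under which infinitely many cyclic cubic points, or
solvable quintic points, must come from a morphism. Viray and Vogt
\cite{VV} prove finiteness for cyclic points of each large prime degree on
pointless curves of rank $0$. Kadets and Neftin \cite{KN} control the
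Galois groups of the fibres of a covering above low degree points.
In this paper we treat the question for arbitrary groups, and show
that it contains the problem of rational points on arbitrary
projective varieties.

\medskip

Throughout, $K$ is a number field, and curves are smooth, projective
and geometrically irreducible. Divisors are defined over $K$ unless we
say otherwise. For a reduced effective divisor $D$ on a curve $C$, let
$K(D)$ be the field generated by all the points of $D$, and let
$\Gal(D/K)$ be the group $\Gal(K(D)/K)$ with its action on these
points. We call $D$ \textbf{irreducible} if this action is transitive.
Write $C^{(n)}$ for the $n$-th symmetric power of $C$. For a
transitive group $G \le S_n$ we put
\[
C_G(K)=\{D \in C^{(n)}(K) \; : \; D \text{ is reduced and }
\Gal(D/K) \text{ is conjugate to } G \text{ in } S_n\}.
\]

The single source theorem \cite[Theorem 1]{KS} concerns primitive $G$.
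Suppose that $n \ge 3$, that $\genus(C)>(n-1)^2$, and that the Jacobian of
$C$ is simple or has rank $0$. The theorem says that if $C_G(K)$ is
infinite, then all but finitely many of its elements are fibres of one
morphism $C \to \PP^1$. The hypothesis on the Jacobian serves only to
ensure that $C^{(n)}(K)$ meets finitely many linear equivalence
classes. We retain this finiteness, take the genus as large as we
like, and drop primitivity.

\begin{thm}\label{thm:main}
Let $V$ be a projective variety over $K$, not necessarily irreducible.
There are an integer $n$, a transitive group $G \le S_n$, and an open
subset $U \subseteq V$ containing $V(K)$, with the following property.
There exist curves $C/K$ of arbitrarily large genus, and immersions
$\iota : U \to C^{(n)}$ defined over $K$, such that
\begin{enumerate}[(i)]
\item the sets $C_G(K)$ and $\iota(V(K))$ differ by finitely many elements;
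\item $C^{(n)}(K)$ meets only finitely many linear equivalence classes.
\end{enumerate}
\end{thm}

We regard this as a universality theorem, in the sense of Mn\"ev
\cite{Mnev} and Vakil \cite{Vakil}. For example, let $V$ be a
geometrically simple abelian surface of positive rank. Then $C_G(K)$
is infinite, but every one-parameter family of divisors contains only
finitely many of its elements. In particular, no genus bound can force
a group that occurs infinitely often to occur infinitely often among
the fibres of a degree $n$ morphism. In fact the groups that occur
infinitely often cannot be determined by any algorithm.

\begin{thm}\label{thm:H10}
Suppose there is an algorithm that decides, given a curve $C/K$ and a
transitive group $G \le S_n$, whether $C_G(K)$ is infinite. Then there
is an algorithm that decides whether a variety over $K$ has a
$K$-point. Consequently no such algorithm exists for $K=\Q$.
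\end{thm}

The last sentence uses the negative solution of Hilbert's tenth
problem over $\Q$, which appears in the recent preprints \cite{OpenAI}
and \cite{BB}. Nothing else in the paper depends on them.

\begin{cor}\label{cor:BL}
The following are equivalent.
\begin{enumerate}[(a)]
\item The Bombieri--Lang conjecture holds over $K$: no positive
dimensional variety of general type over $K$ has a Zariski dense set
of $K$-points.
\item For every curve $C/K$ and every transitive $G \le S_n$, no
positive dimensional component of the Zariski closure of $C_G(K)$ in
$C^{(n)}$ is of general type.
\end{enumerate}
\end{cor}

The groups we construct are large and imprimitive, so the question
remains open for primitive groups outside the range of the results cited above.
We also have no control over the finite exceptional set in
Theorem~\ref{thm:main}.

\medskip

One step of the construction can be stated on its own. It is in the
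spirit of the work of Debarre and Klassen \cite{DK} on plane curves,
and of Smith and Vogt \cite{SV} on curves in regular surfaces.

\begin{thm}\label{thm:hyperplane}
Let $r \ge 3$ and let $\cP \subset \PP^r(K)$ be finite. There are
curves $B \subset \PP^r$ over $K$, passing through $\cP$ and of
arbitrarily large degree $m$, on which all but finitely many
irreducible degree $m$ divisors are hyperplane sections.
\end{thm}

\medskip

Here is the plan of the paper. Section~\ref{sec:finite} recalls the
finiteness theorems that we use. In Section~\ref{sec:equations} we
replace the equations of $V$ by conditions asserting that certain
monomials in linear polynomials are $N$-th powers. The geometry behind
this is that the Kummer covers of the complete quadrilateral, studied by
Hirzebruch \cite{Hirzebruch}, fibre over Fermat curves. The linear
polynomials correspond to a finite set $\cP \subset \PP^r$, and in
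Section~\ref{sec:base} we prove Theorem~\ref{thm:hyperplane}, which
supplies a curve $B$ through $\cP$. In Section~\ref{sec:kummer} we use
the generalized Jacobian of $B$ to construct a cover
$\tilde{B} \to B$. The Galois group of the pullback of a hyperplane
section detects whether the hyperplane satisfies the power conditions.
However, $\tilde{B}$ may have many points of the relevant degree that
are not pullbacks. In Section~\ref{sec:curve} we therefore replace it
by a highly ramified cover $C \to B$ whose Galois closure dominates
$\tilde{B}$. Sections~\ref{sec:proof} and~\ref{sec:H10} complete the
proofs.

\section{Finiteness Theorems}\label{sec:finite}

We use Faltings' theorem on curves of genus at least $2$, and its
generalization \cite{Faltings94}.

\begin{thm}[Faltings]\label{thm:Faltings}
Let $W$ be a closed subvariety of an abelian variety over a number
field $F$. Then $W(F)$ is covered by finitely many translates of
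abelian subvarieties, each translate being contained in $W$.
\end{thm}

For a curve $Y$, let $W_d \subseteq \Pic^d(Y)$ be the locus of
effective classes, and let $\ell(E)$ be the dimension of the
Riemann--Roch space of a divisor $E$. The next lemma is the argument of
Abramovich and Harris \cite{AH} and Frey \cite{Frey}.

\begin{lem}\label{lem:Frey}
Let $Y$ be a curve over a number field $F$, and let $d \ge 1$.
\begin{enumerate}[(i)]
\item Let $E$ be an effective degree $d$ divisor over $\overline{F}$.
If $[E]+A \subseteq W_d$ for a non-zero abelian subvariety $A$ of the
Jacobian, then $\ell(2E) \ge 2$.
\item All but finitely many $E \in Y^{(d)}(F)$ satisfy $\ell(2E) \ge 2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $a \in A$ let $E_a$ be an effective divisor in the class $[E]+a$.
Then $E_a+E_{-a} \sim 2E$, and only finitely many of the $E_a$ satisfy
$E_a \le 2E$. This gives (i). By (i) and Theorem~\ref{thm:Faltings},
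the $E \in Y^{(d)}(F)$ with $\ell(2E)=1$ lie in finitely many classes.
Each of them is the only effective divisor in its class, which gives (ii).
\end{proof}

We also need \cite[Corollary 0.3]{Vojta}.

\begin{thm}[Vojta]\label{thm:Vojta}
Let $Y$ be a curve over a number field $F$, and let $f \in F(Y)$ be
non-constant. If $\genus(Y)-1>(n-1)\deg(f)$, then only finitely many
$P \in Y(\overline{F})$ satisfy $[F(P):F] \le n$ and $F(f(P))=F(P)$.
\end{thm}

\section{Equations as Power Conditions}\label{sec:equations}

Call $\gamma \in K \setminus \{0,1\}$ \textbf{rigid} if the only roots
of unity $\zeta,\zeta' \in K$ with $\zeta\gamma+\zeta'(1-\gamma)=1$
are $\zeta=\zeta'=1$. By the triangle inequality $1/2$ is rigid. A
non-rigid $\gamma$ has the form $(1-\zeta')/(\zeta-\zeta')$, so all
but finitely many elements of $K$ are rigid.

\begin{lem}\label{lem:Fermat}
Let $\gamma$ be rigid and let $q \ge 5$ be prime. For every
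sufficiently large prime $q'$, the only $\lambda \in K$ such that
$\lambda/\gamma$ and $(1-\lambda)/(1-\gamma)$ both belong to
$(K^*)^{qq'}$ is $\lambda=\gamma$.
\end{lem}
\begin{proof}
Such a $\lambda$ equals $\gamma x^q$ for a $K$-point on the curve
$\gamma x^q+(1-\gamma)y^q=1$. By Faltings' theorem, $\lambda$ lies in
a finite set independent of $q'$. An element of $K^*$ that is not a
root of unity is a $q'$-th power for only finitely many primes $q'$.
Hence for large $q'$ both quotients are roots of unity, and rigidity
gives $\lambda=\gamma$.
\end{proof}

To exploit the lemma, we shall cut out $V(K)$ by equations
$\lambda=\gamma$ in which both $\lambda$ and $1-\lambda$ factor into
linear polynomials. For $p \in K^r$ write $l_p(z)=1+p \cdot z$, and
let $O$ be the origin, so that $l_O=1$. For a positive integer $t$, we
write $z \equiv 0 \pmod{t}$ if the coordinates of $z \in K^r$ lie in
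$t\OO_\fp$ for every prime $\fp \mid t$ of $K$.

\begin{prop}\label{prop:equations}
Let $V/K$ be a projective variety. There are an integer $r \ge 3$, a
finite set $\cP \subset K^r$ containing $O$, and rational functions
$\lambda_1,\dotsc,\lambda_h$ on $\Aff^r$ with the following
properties. Let $u_1,\dotsc,u_k$, with $k=2h$, be the functions
$\lambda_1,1-\lambda_1,\dotsc,\lambda_h,1-\lambda_h$, and let
$\Omega=\{z \in K^r : l_p(z) \ne 0 \text{ for all } p \in \cP\}$.
\begin{enumerate}[(a)]
\item There are integers $a_{jp}$ with
$u_j=u_j(0)\prod_{p \in \cP \setminus \{O\}} l_p^{a_{jp}}$ and
$u_j(0) \in K^*$. For each $j$ there is some $p$ such that $a_{jp}=1$
and $a_{ip}=0$ for all $i \ne j$.
\item For every positive integer $t$ there are rigid elements
$\gamma_1,\dotsc,\gamma_h$, an open $U \subseteq V$ containing $V(K)$,
and a closed immersion $\varepsilon : U \to \Aff^r$, such that
\[
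\varepsilon(V(K))=\{z \in \Omega \; : \; \lambda_i(z)=\gamma_i \text{ for all } i\},
\]
and every $z$ in this set satisfies $z \equiv 0 \pmod{t}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V \subseteq \PP^{s-1}$ with $s \ge 2$. Take variables $y_\mu$
indexed by the monomials $v^\mu$ of degree $s$, and take homogeneous
equations for the affine cone over the degree $s$ Veronese image of
$V$. Adjoin further variables $b_\mu$ and $b_0$, which we call
parameters, and the equation
\[
\sum_\mu b_\mu y_\mu=b_0.
\]
None of these equations has a constant term.

A product $xx'$ of two variables can be expressed using new variables
$z_1,\dotsc,z_4$ and the equations
\[
z_1=x^2, \qquad z_2=x'^2, \qquad z_3=(x+x')^2, \qquad 2z_4+z_1+z_2-z_3=0.
\]
Repeating this, we obtain an equivalent system in $r \ge 3$ variables
in which every equation has the shape $\xi=\eta^2$. Here $\xi$ and
$\eta$ are linear forms, $\xi \ne 0$, and $\eta$ may be zero. On the
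solution set, each new variable is a polynomial in the $y_\mu$ and the
parameters, with integer coefficients and no constant term.

To each parameter $b$ attach the function $\lambda=(1+b)/2$, so that
$1-\lambda=(1-b)/2$. To each equation $\xi=\eta^2$ attach the function
$\lambda$ given by
\[
\lambda=\frac{(3+\eta)(2+3\eta+\xi)}{2(2+\eta)(3+4\eta+\xi)},
\qquad
1-\lambda=\frac{(1+\eta)(6+5\eta+\xi)}{2(2+\eta)(3+4\eta+\xi)}.
\]
The two numerators add up to the denominator, and their difference is
$2(\xi-\eta^2)$. Thus, where no factor vanishes, $\lambda=1/2$ if and
only if $\xi=\eta^2$.

We may replace $(\xi,\eta)$ by $(\kappa^2\xi,\kappa\eta)$ for any
$\kappa \in K^*$. Treat the equations in turn, each time choosing
$\kappa$ outside a finite set. In this way we arrange that each of the
factors $1 \pm b$, $2+3\eta+\xi$, $6+5\eta+\xi$ is non-constant and
is proportional to no other factor in our list. Let $\cP$ consist of
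$O$ and those $p$ for which $l_p$ is proportional to one of the
factors. Then (a) holds.

For (b) we may replace $t$ by a multiple, and so suppose that $t$ is
divisible by a prime at which all $p \in \cP$ are integral. Then
$z \equiv 0 \pmod t$ implies $z \in \Omega$. Choose a form
$F=\sum F_\mu v^\mu$ over $\OO_K$ which reduces, modulo each
$\fp \mid t$, to the norm form of the degree $s$ extension of the
residue field. These reductions have no non-trivial zeros. Hence, for
all $v \in \PP^{s-1}(K)$, we have $F(v) \ne 0$, and $v^\mu/F(v)$ is
integral at every $\fp \mid t$. Give the parameters the values
\[
b_\mu=\kappa t F_\mu, \qquad b_0=\kappa t^2,
\]
where the positive integer $\kappa$ is chosen so that all the numbers
$(1+b)/2$ are rigid. These numbers are the $\gamma_i$ attached to the
parameters, and we take $\gamma_i=1/2$ for the equations. With these
parameter values, the solution set of our system is the image of
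$U=V \setminus \{F=0\}$ under the closed immersion $\varepsilon$
determined by $y_\mu=t v^\mu/F(v)$. For $v \in V(K)$ we have
$\varepsilon(v) \equiv 0 \pmod t$, and (b) follows.
\end{proof}

It is important that $\cP$ does not depend on $t$, as we shall choose
$t$ only after choosing a curve through $\cP$.

\section{Proof of Theorem~\ref{thm:hyperplane}}\label{sec:base}

Let $r \ge 3$ and let $\cP \subset K^r$ be finite. We identify
$p \in \cP$ with $(1:p) \in \PP^r$. Let $B \subset \PP^r$ be a curve
over $K$ of degree $m \ge 7$ that contains $\cP$ and lies in no
hyperplane. For $z \in \Aff^r$, write $Q_z$ for the divisor cut out on
$B$ by
\[
X_0+z_1X_1+\dotsb+z_rX_r=0.
\]
Thus $p \in \cP$ lies in $Q_z$ if and only if $l_p(z)=0$. We call $B$
\textbf{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The divisor $Q_0$ is reduced and $\Gal(Q_0/K)=S_m$. The
quadratic subextension of $K(Q_0)/K$ ramifies at a prime $\fp_0$ modulo
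which $B \subset \PP^r$ is smooth and the points of $\cP$ are distinct.
\item Over $\Kb$, the curve $B$ has no non-constant function of degree
at most $2m$ with divisor supported on $\cP$, and no map of degree at
most $m$ onto a curve of genus $1$.
\end{enumerate}
After a change of coordinates, Theorem~\ref{thm:hyperplane} is
contained in the following.

\begin{prop}\label{prop:base}
There are admissible curves $B$ of arbitrarily large degree $m$ that
also satisfy the following.
\begin{enumerate}[label=\textup{(A\arabic*)},start=3]
\item All but finitely many irreducible degree $m$ divisors on $B$ are
hyperplane sections.
\item The effective divisors on $B$ of degree at most $m$ lie in
finitely many classes.
\end{enumerate}
\end{prop}

By Bertini's theorem there is a smooth complete intersection surface
$\Sigma \subset \PP^r$ over $K$, lying in no hyperplane, such that
$\cP \subset \Sigma$ and $\Sigma_0=\Sigma \cap \{X_0=0\}$ is a smooth
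curve. Let $H$ be the hyperplane class. Linear and numerical
equivalence coincide on $\Sigma_{\Kb}$, and there are only finitely
many effective classes of bounded degree.

We first choose an ample divisor $A$ over $K$ such that, for effective
divisors $L$ over $K$,
\begin{equation}\label{eqn:A}
A \cdot L=A \cdot H \quad \Longrightarrow \quad L \sim H.
\end{equation}
To do so, consider the finitely many classes of such $L$ with
$H \cdot L=H^2$ and $L \not\sim H$. They satisfy $(L-H)^2<0$ by the
Hodge index theorem. Hence there is an ample $A_0$ over $K$ with
$A_0 \cdot (L-H) \ne 0$ for each of them. Put $A=\kappa H+A_0$ with
$\kappa$ large. If $H \cdot L>H^2$ then
$A \cdot L \ge \kappa H^2+\kappa>A \cdot H$. For the finitely many
classes with $H \cdot L<H^2$ we have $A \cdot L<A \cdot H$. Thus
\eqref{eqn:A} holds.

Let $\cL$ be the finite set of effective classes $L$ on $\Sigma_{\Kb}$
with $A \cdot L \le 4A \cdot H$, and let $c=\max_{L \in \cL} L^2$. At
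each $p \in \cP$ choose a smooth formal arc on $\Sigma$, defined over
$K$ and lying on no algebraic curve; for instance take $y=\exp(x)-1$ in
local parameters $x$, $y$. The spaces $H^0(\Sigma_{\Kb},L)$ with
$L \in \cL$ are finite dimensional and restrict injectively to these
arcs. They therefore restrict injectively to the truncation of each
arc to some length $c'$. Let $Z$ be the union of these truncations.

From now on $\delta$ is an integer that is sufficiently large in terms
of these data, and $m=\delta A \cdot H$.

\begin{lem}\label{lem:chooseB}
There is a curve $B \in \lvert \delta A \rvert$ over $K$ that contains
$Z$ and satisfies \textup{(A1)}.
\end{lem}
\begin{proof}
Let $\Lambda$ be the linear system of members of
$\lvert \delta A\rvert$ containing $Z$. As $Z$ is curvilinear and
$\delta$ is large, the general member of $\Lambda$ is smooth. The same
is true for the general member tangent to $\Sigma_0$ at a fixed point.
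Moreover, $\Lambda$ cuts out a complete very ample system on
$\Sigma_0$. The members tangent to $\Sigma_0$ thus form an irreducible
hypersurface in $\Lambda$ whose general member is smooth.

It follows that a general pencil $(B_\tau)$ in $\Lambda$, defined over
$K$, induces a simply branched degree $m$ map $\Sigma_0 \to \PP^1$,
and that $B_{\tau_1}$ is smooth for a branch value $\tau_1 \in \Kb$.
This map has monodromy group $S_m$. Choose a large prime $\fp_0$ of
$K$ that splits completely in $K(\tau_1)$, and regard $\tau_1$ as an
element of $K_{\fp_0}$. For $\tau \in K_{\fp_0}$ near $\tau_1$, the
curve $B_\tau$ is smooth modulo $\fp_0$. Up to squares, the
discriminant of $B_\tau \cap \Sigma_0$ is $\tau-\tau_1$ times a
function that is regular and non-zero at $\tau_1$. It therefore has
odd valuation on a non-empty open set of such $\tau$. Hilbert subsets
of $K$ are dense in $K_{\fp_0}$, so this open set contains some
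$\tau \in K$ for which $B_\tau \cap \Sigma_0$ has Galois group $S_m$.
Take $B=B_\tau$.
\end{proof}

Fix such a $B$. As $\delta$ is large, $H^i(\Sigma,H-B)=0$ for $i=0,1$.
Since $\Sigma$ is linearly normal, it follows that $B$ lies in no
hyperplane and that its hyperplane sections form a complete linear
system. The proof of the next lemma is the vector bundle argument of
Lazarsfeld; see \cite{Lazarsfeld}.

\begin{lem}\label{lem:extend}
Let $f \in \Kb(B)$ be non-constant of degree at most $2m$, with pole
divisor $E$. Then $E=L|_B-R$, where $L$ is a non-zero effective
divisor on $\Sigma_{\Kb}$ with class in $\cL$, and $R$ is effective of
degree at most $c$. In particular $\deg(f) \ge \delta-c$. If
$f \in K(B)$, then $L$ and $R$ may be taken over $K$.
\end{lem}
\begin{proof}
Let $\mathcal{V}$ be the kernel of the surjection
$\OO_\Sigma^2 \to \OO_B(E)$ given by the sections $1$ and $f$. This is
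a rank $2$ bundle with $c_1=-B$ and $c_2=\deg(E)$. We have
$c_1^2-4c_2 \ge B^2-8m>0$. Bogomolov's instability theorem
\cite[Section 4]{Lazarsfeld} provides an injection
$\OO_\Sigma(-L) \to \mathcal{V}$ with
\[
(B-2L)^2 \ge B^2-8m, \qquad (B-2L) \cdot B>0.
\]
The Hodge index theorem now gives $(B-2L) \cdot B \ge B^2-8m$, that
is, $A \cdot L \le 4A \cdot H$.

The composite $\OO_\Sigma(-L) \to \OO_\Sigma^2$ is a non-zero pair of
sections $s_0$, $s_1$ of $L$ with $s_0+fs_1=0$ on $B$. No non-zero
section of $L$ vanishes on $B$, as $A \cdot L<A \cdot B$. Hence
$\Phi=-s_0/s_1$ is a rational function on $\Sigma$ that restricts to
$f$. Replace $L$ by the pole divisor of $\Phi$, whose class lies in
$\cL$, and let $L_0$ be the zero divisor. Then $E=L|_B-R$, where $R$
is the scheme $B \cap L \cap L_0$. Its length is at most
$L \cdot L_0=L^2 \le c$.

Finally, let $f \in K(B)$, and let $\Phi'$ be a Galois conjugate of
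$\Phi$. Then $\Phi-\Phi'$ vanishes on $B$, while its poles have
$A$-degree at most $8A \cdot H<A \cdot B$. Thus $\Phi=\Phi'$, and so
$\Phi \in K(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
By Lemma~\ref{lem:extend}, the curve $B_{\Kb}$ has no non-constant
function of degree at most $2c$.

We check (A2). Let $f$, $E$, $L$ be as in Lemma~\ref{lem:extend}. As
$Z \subset B$, the divisor $L|_B$ has multiplicity less than $c'$ at
each point of $\cP$. If $E$ is supported on $\cP$ then
$\delta-c \le \deg(E) \le c' \cdot \#\cP$, which is false. Next let
$\psi : B \to Y$ have degree at most $m$, with $Y$ of genus $1$. For
every $y \in Y(\Kb)$, the divisor $2\psi^*(y)$ is the pole divisor of
a function. By Lemma~\ref{lem:extend} there is some $L \in \cL$ such
that the class $L|_B-2\psi^*(y)$ is effective, of degree $d \le c$,
for infinitely many $y$, and hence for all $y$. Thus $W_d$ contains a
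translate of an elliptic curve. Lemma~\ref{lem:Frey}(i) now gives a
non-constant function of degree at most $2c$, a contradiction.

We turn to (A4). By Lemma~\ref{lem:Frey}(ii) there are only finitely
many effective divisors $R$ over $K$ of degree at most $c$. By the
same lemma, all but finitely many irreducible $E$ of degree at most
$m$ satisfy $\ell(2E) \ge 2$. For these, $E$ or $2E$ is the pole
divisor of a function in $K(B)$, and so has the form $L|_B-R$. This
leaves finitely many possibilities for the class of $E$, proving (A4).

By (A4), all but finitely many irreducible $E$ of degree $m$ satisfy
$\ell(E) \ge 2$. Such an $E$ is the pole divisor of a function in
$K(B)$, so $E=L|_B-R$ with $L$ defined over $K$. Comparing degrees,
\[
0 \le \delta A \cdot (L-H)=\deg(R) \le c.
\]
As $\delta>c$, we get $R=0$ and $A \cdot L=A \cdot H$. By
\eqref{eqn:A} we have $E \sim H|_B$, which proves (A3).
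\end{proof}

\section{Kummer Theory and Hyperplane Sections}\label{sec:kummer}

Let $V$, $\cP$, $\Omega$ and $u_1,\dotsc,u_k$ be as in
Proposition~\ref{prop:equations}. In this section and the next, $B$ is
any admissible curve of degree $m \ge k+7$; we do not assume (A3) or
(A4). By (A2) the genus of $B$ is at least $2$.

\begin{lem}\label{lem:Krasner}
There is a positive integer $t$ such that \textup{(A1)} holds with
$Q_z$ in place of $Q_0$, and with the same $\fp_0$, whenever
$z \equiv 0 \pmod t$.
\end{lem}
\begin{proof}
By the Chebotarev density theorem there are finitely many primes whose
Frobenius classes in $\Gal(Q_0/K)$ exhaust the conjugacy classes of
$S_m$. If $z$ is close enough to $0$ at these primes and at $\fp_0$,
then by Krasner's lemma $Q_z$ and $Q_0$ are isomorphic over the
corresponding completions. It remains to recall that a subgroup of a
finite group that meets every conjugacy class is the whole group.
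\end{proof}

Apply Proposition~\ref{prop:equations}(b) with this $t$. Let
$c_1,\dotsc,c_k$ be the numbers
$\gamma_1,1-\gamma_1,\dotsc,\gamma_h,1-\gamma_h$, and put
\[
\omega(z)=\bigl(u_1(z)/c_1,\dotsc,u_k(z)/c_k\bigr),
\qquad
\cZ=\varepsilon(V(K))=\{z \in \Omega : \omega(z)=1\}.
\]

Let $J$ be the Jacobian of $B$, and let $J_\cP$ be the generalized
Jacobian with reduced modulus $\cP$; see \cite[Chapter V]{Serre}. This
is an extension of $J$ by the torus $\Gm^{\cP \setminus \{O\}}$. If a
function $f$ is a unit along $\cP$, then the class of $\divv(f)$ is
the point $(f(p)/f(O))_p$ of this torus. In particular, for
$z \in \Omega$, the class of $Q_z-Q_0$ is $(l_p(z))_p$.

By Proposition~\ref{prop:equations}(a), the matrix $(a_{jp})$ defines
a split surjection from this torus to $\Gm^k$. Dividing $J_\cP$ by the
kernel, which is connected, we obtain an extension
\[
1 \to \Gm^k \to \cJ \to J \to 0.
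\]
We write the group law on $\cJ$ additively. Define a morphism over $K$ by
\[
\alpha : B \setminus \cP \to \cJ, \qquad \alpha(x)=[mx-Q_0]+\omega(0).
\]
If $z \in \Omega$ and $Q_z=x_1+\dotsb+x_m$, then
\begin{equation}\label{eqn:sum}
\alpha(x_1)+\dotsb+\alpha(x_m)=m\bigl([Q_z-Q_0]+\omega(0)\bigr)=\omega(z)^m \in \Gm^k(K).
\end{equation}

Write $K_N=K(\cJ[N])$. The following lemma is a standard use of
homotheties in Kummer theory; compare \cite{Ribet}.

\begin{lem}\label{lem:homothety}
There is a constant $N_0$ with the following property. If all prime
factors of $N$ exceed $N_0$, then $K^* \cap (K_N^*)^N=(K^*)^N$.
\end{lem}
\begin{proof}
We must show that $H^1(\Gal(K_N/K),\mu_N)=0$. Let $F=K(J[N])$, which
contains $\mu_N$. A theorem of Serre
\cite[Th\'eor\`eme 3]{Wintenberger} gives an integer $a \ge 1$,
independent of $N$, such that $\Gal(F/K)$ contains the $a$-th power of
every homothety of $J[N]$. Take $N_0=2a+1$. Then $\Gal(F/K)$ contains
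a homothety $\theta$ with $\theta^2-1$ invertible modulo $N$. This
element is central, and by the Weil pairing it acts on $\mu_N$ as
$\theta^2$. Sah's lemma gives $H^1(\Gal(F/K),\mu_N)=0$.

The group $\Gal(K_N/F)$ embeds equivariantly in $\Hom(J[N],\mu_N^k)$,
on which our homothety acts as $\theta$. Since $\theta^2-\theta$ is
invertible, there is no non-zero equivariant homomorphism
$\Gal(K_N/F) \to \mu_N$. The lemma follows by inflation and
restriction.
\end{proof}

The next proof uses the field generated by the conjugates of a
function, as in \cite{Tamagawa} and \cite{PoonenGon}.

\begin{lem}\label{lem:gonality}
Let $q>672m^3$ be prime, and let $Y \to B_{\Kb}$ be a connected cyclic
cover of degree $q$, unramified outside $\cP$. Then $Y$ has no
non-constant function of degree at most $2m$.
\end{lem}
\begin{proof}
Suppose $f$ is such a function. Let $\sigma$ generate the group of the
cover, and let $\cF$ be the field generated over $\Kb$ by the
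functions $\sigma^i f$. Put $d=[\cF:\Kb(f)] \le 2m$. Each $\sigma^i f$
has degree $d$ as an element of the function field $\cF$. Moreover,
$\cF$ is generated over $\Kb(f)$ by a $\Kb$-linear combination of at
most $d$ of them, and this combination has degree at most $d^2$. Hence
$\genus(\cF) \le d^3 \le 8m^3$.

Since $[\Kb(Y):\cF] \le 2m<q$, the field $\cF$ is not contained in
$\Kb(B)$. Thus $\sigma$ acts on $\cF$ with order $q$, and
\[
[\Kb(B):\cF^\sigma]=[\Kb(Y):\cF] \le 2m/d.
\]
The Hurwitz bound on automorphism groups forces $\genus(\cF) \le 1$.
If the genus is $1$, then $d \ge 2$ and $\sigma$ is a translation. So
$\cF^\sigma$ has genus $1$, contradicting (A2). If the genus is $0$,
then $\cF=\Kb(y)$ where $\sigma y/y$ is a primitive $q$-th root of
unity. The function $y^q \in \Kb(B)$ has degree at most $2m<q$, and
$\Kb(Y)=\Kb(B)(y)$. Hence $Y \to B$ ramifies at every zero and pole of
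$y^q$. These must lie in $\cP$, which again contradicts (A2).
\end{proof}

Now fix
\begin{equation}\label{eqn:N}
N=qq', \qquad q, q' \text{ distinct primes exceeding } 672m^3, \qquad \fp_0 \nmid N.
\end{equation}
In particular $N$ is coprime to $m!$. Put $M=\cJ[N]$. Let $\tilde{B}$
be the smooth completion of
\[
\{(x,\beta) \in (B \setminus \cP) \times \cJ \; : \; N\beta=\alpha(x)\}.
\]
The map $\tilde{B} \to B$ is defined over $K$ and unramified outside
$\cP$, and over $K_N$ it is Galois with group $M$. The curve
$\tilde{B}$ is geometrically irreducible. Indeed, as $\gcd(m,N)=1$,
the cover is geometrically the pullback of multiplication by $N$ along
the canonical map $B \setminus \cP \to J_\cP \to \cJ$. The second
arrow has connected kernel, and connected isogenies onto $J_\cP$ pull
back to connected covers of $B \setminus \cP$ by
\cite[Chapter VI, Section 2]{Serre}.

Let $M_0 \subset M^m$ be the subgroup of tuples with sum zero, and let
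\[
\Gamma=M_0 \rtimes \bigl(S_m \times \Gal(K_N/K)\bigr).
\]
This group acts on $I=\{1,\dotsc,m\} \times M$. The factor $M_0$
translates each set $I_i=\{i\} \times M$, the factor $S_m$ permutes
the indices, and $\Gal(K_N/K)$ acts on $M$.

For $z \in \Omega$ with $Q_z$ reduced, let $\tilde{Q}_z$ be the
pullback of $Q_z$ to $\tilde{B}$. The field $K(\tilde{Q}_z)$ contains
$K_N(Q_z)$, and we put
\[
R_z=\Gal\bigl(K(\tilde{Q}_z)/K_N(Q_z)\bigr) \subseteq M^m.
\]

\begin{lem}\label{lem:Gamma}
\leavevmode
\begin{enumerate}[(i)]
\item For all but finitely many $z \in \cZ$, the points of
$\tilde{Q}_z$ can be identified with $I$ so that the fibres over $B$
are the $I_i$, and $\Gal(\tilde{Q}_z/K)=\Gamma$.
\item Let $z \in \Omega$ with $Q_z$ reduced. If $\Gal(Q_z/K_N)=S_m$
and $\#R_z=(\#M)^{m-1}$, then the coordinates of $\omega(z)$ are
$N$-th powers in $K_N$.
\end{enumerate}
\end{lem}
\begin{proof}
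Suppose $\Gal(Q_z/K_N)=S_m$. Then $R_z$ is an $S_m$-submodule of
$M^m$. Modulo $q$ and modulo $q'$, the permutation module is the sum
of the trivial module and an absolutely irreducible module of
dimension $m-1$. Therefore there are subgroups $M',M'' \subseteq M$
such that
\begin{equation}\label{eqn:R}
R_z=\bigl((M')^m \cap M_0\bigr) \oplus M'',
\end{equation}
with $M''$ embedded diagonally. Write $Q_z=x_1+\dotsb+x_m$, and choose
$\beta_i$ with $N\beta_i=\alpha(x_i)$.

We prove (ii) first. By \eqref{eqn:sum}, the point $\sum \beta_i$
differs by an element of $M$ from an $N$-th root $\beta \in \Gm^k$ of
$\omega(z)^m$. The sum of the coordinates of $\sigma \in R_z$ is
therefore $\sigma(\beta)/\beta \in \mu_N^k$. Hence
$M'' \subseteq \mu_N^k$. On the other hand, the hypothesis and
\eqref{eqn:R} give $\#M''=[M:M']^{m-1}$. As $N$ is squarefree and
$k<m-1$, we conclude that $M''=0$. Thus $\beta$ is defined over
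$K_N(Q_z)$, which has degree $m!$ over $K_N$. Since $N$ is coprime to
$m!$, taking norms proves (ii).

Now let $z \in \cZ$. By (A1), the group $\cJ$ extends at $\fp_0$ to an
extension of an abelian scheme by a torus, so $K_N$ is unramified at
$\fp_0$. By Lemma~\ref{lem:Krasner}, the extension $K(Q_z)/K$ has
group $S_m$, and its quadratic subextension is not contained in $K_N$.
It follows that
\[
\Gal(K_N(Q_z)/K)=S_m \times \Gal(K_N/K).
\]
As $\omega(z)=1$, we may choose the $\beta_i$ with sum zero. Label the
point $(x_i,\beta_i+a)$ by $(i,a)$. Then
$\Gal(\tilde{Q}_z/K) \subseteq \Gamma$, and equality holds if $M'=M$.

Suppose instead that $M'$ lies in a subgroup $M_1$ of prime index in
$M$. Let $Y=\tilde{B}/M_1$, a curve over $K_N$. As
$R_z \subseteq M_1^m$, a point $y \in Y$ above $x_1$ is defined over
$K_N(Q_z)$. Its degree over $K_N(x_1)$ divides both $N$ and $m!$, and
so equals $1$. Thus $y$ has degree $m$ over $K_N$. By
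Lemmas~\ref{lem:gonality} and~\ref{lem:Frey}, each of the finitely
many curves $Y$ has only finitely many such points. The point $y$
determines $Q_z$ and hence $z$. This proves (i).
\end{proof}

\section{Construction of the Curve and the Group}\label{sec:curve}

Put $e=\#M$ and $n=5^e m$. Our group is
\[
G=A_5^I \rtimes \Gamma, \qquad \text{acting on } \coprod_{i=1}^m \{1,\dotsc,5\}^{I_i}.
\]
This action is faithful and transitive of degree $n$, and
\begin{equation}\label{eqn:order}
\#G=[K_N:K] \cdot m! \cdot e^{m-1} \cdot 60^{me}.
\end{equation}

Let $X \to \PP^1$ be the degree $5$ cover of the $w$-line given by
\[
x^5+(5w^2-1)(5x+4)=0.
\]
It is obtained from the $S_5$-cover $x^5+a(5x+4)=0$ by adjoining a
square root of the discriminant $4^4 5^5 a^4(a+1)$. Hence its
monodromy group is $A_5$, both over $K$ and over $\Kb$. It is ramified
above $w=\infty$ and unramified above $w=1$.

Let $\nu$ be a large integer. We choose a function $w \in K(\tilde{B})$
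with only simple poles, such that at least $\nu$ points of
$(B \setminus \cP)(\Kb)$ are \textbf{marked}. By this we mean that $w$
has a pole at one point of the fibre, and takes the value $1$ at the
others. To see that $w$ exists, let $f$ generate $K(\tilde{B})$ over
$K(B)$. All but finitely many closed points of $\tilde{B}$ at which
$f$ takes a value in $K$ have the same residue field as their image in
$B$. Choose $\nu$ such closed points with distinct images outside
$\cP$. Extend their sum to a reduced divisor of large degree that
contains no other point of their fibres. Then $w$ can be found in the
Riemann--Roch space of this divisor.

Let $T \to \tilde{B}$ be the normalized pullback of $X \to \PP^1$
along $w$. The map $w$ is unramified above $\infty$. Since $A_5$ is
simple, every non-trivial subcover of the Galois closure of $X$
ramifies there. Hence $T \to \tilde{B}$ still has arithmetic and
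geometric monodromy group $A_5$.

Above the open subset of $B$ where $T \to B$ is \'etale, form the Weil
restriction of $T$ along $\tilde{B} \to B$. Let
\[
\varphi : C \to B
\]
be its smooth completion. Concretely, a point of $C$ above $b$ is a
choice of one point of $T$ above each of the $e$ points of $\tilde{B}$
over $b$. So $\varphi$ is defined over $K$ and has degree $5^e$. A
Galois automorphism fixes all these choices if and only if it fixes
all points of $T$ above $b$. Thus the fibres of $C$ and of $T$ above
$b$ generate the same field, and the two covers of $B$ have the same
Galois closure.

Over $K_N$, the monodromy group of $T \to B$ is a subgroup of
$W=A_5^e \rtimes M$. We claim that the geometric monodromy group is
already $W$. It surjects onto $M$, and its intersection with $A_5^e$
surjects onto each factor. Inertia at a marked point gives a
non-trivial element of a single factor. By simplicity the group
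contains that factor, and by conjugation it contains them all. This
proves the claim. It follows that $C$ is geometrically irreducible. As
$\varphi$ ramifies above every marked point, $\genus(C) \ge \nu/2$.

The following lemma is a case of a result of Kadets and Neftin
\cite[Theorem 1.6]{KN}. We include a proof.

\begin{lem}\label{lem:fibre}
Let $\nu$ be sufficiently large. For all but finitely many
$b \in B(\Kb)$ of degree at most $n$, the Galois group over $K_N(b)$
of the fibre of $T$ above $b$ contains $A_5^e$.
\end{lem}
\begin{proof}
Write $K(B)=K(x,y)$, and let $f_j=x+jy$ for $0 \le j \le n^2$. For all
but finitely many $b$ of degree at most $n$, some $f_j(b)$ generates
$K_N(b)$ over $K_N$. We take
\begin{equation}\label{eqn:nu}
\nu>2n \cdot \#W \cdot \max_j \deg(f_j).
\end{equation}
Let $\hat{B} \to B$ be the Galois closure of $T \to B$ over $K_N$.
Suppose that $b$ is not a branch point, and that its fibre has Galois
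group $W_1 \not\supseteq A_5^e$. Then $b$ lifts to a $K_N(b)$-point of
$Y=\hat{B}/W_1$. As $A_5^e$ is a minimal normal subgroup of $W$, it
acts faithfully on $W/W_1$. Hence $Y \to B$ ramifies above every
marked point, and $\genus(Y)-1 \ge \nu/2$. By \eqref{eqn:nu},
Theorem~\ref{thm:Vojta} applies to the pullback of each $f_j$ to $Y$.
This leaves finitely many $b$ for each of the finitely many $W_1$.
\end{proof}

We assume \eqref{eqn:nu} from now on.

\begin{lem}\label{lem:G}
\leavevmode
\begin{enumerate}[(i)]
\item All but finitely many irreducible divisors on $C$ of degree at
most $n$ have the form $\varphi^*Q$, with $Q$ an irreducible divisor
on $B$.
\item For all but finitely many $z \in \cZ$ we have
$\varphi^*Q_z \in C_G(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $A_5^e$ acts transitively on a fibre of $\varphi$, so (i)
follows from Lemma~\ref{lem:fibre}.

The divisors $Q_z$ with $z \in \cZ$ are irreducible and distinct,
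hence pairwise disjoint. After discarding finitely many $z$, we may
suppose that Lemma~\ref{lem:Gamma}(i) applies to $z$, and that the
points of $Q_z$ are unramified in $T$ and satisfy the conclusion of
Lemma~\ref{lem:fibre}. Label the five points of $T$ above each point
of $\tilde{Q}_z$ compatibly with a fixed square root of the
discriminant in $K(\tilde{B})$. Then $G'=\Gal(\varphi^*Q_z/K)$ is a
subgroup of $G$ that surjects onto $\Gamma$. We must show that
$E=G' \cap A_5^I$ is all of $A_5^I$.

Let $\Gamma_i$ be the pointwise stabilizer of $I_i$ in $\Gamma$, and
let $G'_i$ be its preimage in $G'$. By Lemma~\ref{lem:fibre}, the
group $G'_i$ surjects onto $A_5^{I_i}$. Now $G_i'/E=\Gamma_i$ is an
extension of $S_{m-1}$ by an abelian group, so it has no quotient
isomorphic to $A_5$. Hence $E$ surjects onto $A_5^{I_i}$ for every $i$.

Call two elements of $I$ linked if the corresponding surjections
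$E \to A_5$ have the same kernel. This equivalence relation is
$\Gamma$-invariant, and distinct elements of the same $I_i$ are not
linked. Suppose $a \in I_i$ is linked to $a' \in I_j$ with $i \ne j$.
Some element of $M_0$ fixes $a$ and moves $a'$ within $I_j$. Then $a'$
is linked to another element of $I_j$, which is impossible. Thus the
kernels are pairwise distinct. Since $A_5$ is non-abelian and simple,
it follows that $E=A_5^I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We make our choices in the following order. Take $\cP$ from
Proposition~\ref{prop:equations}, and a curve $B$ of degree
$m \ge k+7$ from Proposition~\ref{prop:base}. Take $t$ from
Lemma~\ref{lem:Krasner}, and then $U$, $\varepsilon$ and the
$\gamma_i$ from Proposition~\ref{prop:equations}(b). Next take $N=qq'$
as in \eqref{eqn:N}, with $q'>q>N_0$, and with $q'$ so large that
Lemma~\ref{lem:Fermat} holds for every $\gamma_i$. This determines $n$
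and $G$. Finally construct $C$ using any $\nu$ that satisfies
\eqref{eqn:nu}. The genus of $C$ tends to infinity with $\nu$. Define
\[
\iota : U \to C^{(n)}, \qquad \iota(v)=\varphi^*Q_{\varepsilon(v)}.
\]
The map $z \mapsto Q_z$ identifies $\Aff^r$ with an open subset of a
linear system on $B$. The map $\varphi^* : B^{(m)} \to C^{(n)}$ is a
proper monomorphism, hence a closed immersion. Therefore $\iota$ is an
immersion.

By Lemma~\ref{lem:G}(ii), all but finitely many elements of
$\iota(V(K))$ lie in $C_G(K)$. Conversely, let $D \in C_G(K)$. By
Lemma~\ref{lem:G}(i) and (A3), after discarding finitely many $D$ we
have $D=\varphi^*Q$, where $Q$ is an irreducible hyperplane section
that avoids the branch locus of $T \to B$. Being irreducible, $Q$
contains no point of $\cP$. In particular it does not contain $O$, and
so $Q=Q_z$ with $z \in \Omega$. Consider the tower
\[
K \subseteq K_N \subseteq K_N(Q_z) \subseteq K(\tilde{Q}_z) \subseteq K(D).
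\]
The degrees of the last three steps divide $m!$, $e^m$ and $60^{me}$
respectively. By \eqref{eqn:order} their product is
$m! \cdot e^{m-1} \cdot 60^{me}$. Since $e$ is a power of $N$, it is
coprime to $m!$ and to $60$. The three degrees are therefore exactly
$m!$, $e^{m-1}$ and $60^{me}$.

By Lemma~\ref{lem:Gamma}(ii), the coordinates of $\omega(z)$ are
$N$-th powers in $K_N$. By Lemma~\ref{lem:homothety}, they are $N$-th
powers in $K$. These coordinates are the numbers
\[
\frac{\lambda_i(z)}{\gamma_i}, \qquad \frac{1-\lambda_i(z)}{1-\gamma_i}
\qquad (1 \le i \le h).
\]
Lemma~\ref{lem:Fermat} now gives $\lambda_i(z)=\gamma_i$ for all $i$.
Thus $z \in \varepsilon(V(K))$ and $D \in \iota(V(K))$. This proves (i).

By Lemma~\ref{lem:G}(i), every element of $C^{(n)}(K)$ has the form
$D'+\varphi^*Q$, where $D'$ belongs to a fixed finite set and $Q$ is
effective of degree at most $m$. Hence (ii) follows from (A4). \qed

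\begin{proof}[Proof of Corollary~\ref{cor:BL}]
Every component of the closure of $C_G(K)$ has a dense set of
$K$-points, so (a) implies (b). If (a) fails, then it fails for some
projective variety $V$. For the pair $(C,G)$ given by
Theorem~\ref{thm:main}, the closure of $C_G(K)$ has a component
birational to $V$, and so (b) fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:H10}}\label{sec:H10}

Our argument gives no explicit bound for the prime $q'$. We get around
this by trying all candidates.

By a theorem of Poonen \cite{PoonenH10}, an algorithm that decides the
existence of $K$-points on smooth projective geometrically integral
varieties yields one for all varieties over $K$. So let $V_0$ be
projective, and put $V=V_0 \times \PP^1$. The set $V(K)$ is empty or
infinite according as $V_0(K)$ is empty or not. The proof of
Proposition~\ref{prop:equations} constructs $\cP$ and the $\lambda_i$
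explicitly from equations for $V$.

Consider the triples $(B,\fp_0,N)$ in which $B$ is admissible of
degree $m \ge k+7$, the prime $\fp_0$ is as in (A1), and $N$ satisfies
\eqref{eqn:N}. These triples can be enumerated. Indeed, (A1) is a
finite computation, and the first half of (A2) involves finitely many
Riemann--Roch spaces. The second half of (A2) asks whether
non-constant functions $x$, $y$ of degrees at most $2m$, $3m$ satisfy
a non-singular Weierstrass equation. Such functions are quotients of
forms of computably bounded degree, so this is decided by elimination
theory over $\Kb$.

For each triple, Sections~\ref{sec:kummer} and~\ref{sec:curve} produce
a pair $(C,G)$ by finite computations. The integer $t$ is found by a
search for primes and Krasner's lemma. We fix a procedure for this,
and for Proposition~\ref{prop:equations}(b), so that the $\gamma_i$
depend on $(B,\fp_0)$ and not on $N$. The group law on $\cJ$ is
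computed with Riemann--Roch spaces, and elimination then gives
$\tilde{B}$, the Galois module $M$, and the group $G$. The bound
\eqref{eqn:nu} is explicit, and $w$, $T$ and $C$ are found by linear
algebra, elimination and normalization.

If $V_0(K) \ne \emptyset$, then $C_G(K)$ is infinite for every triple,
by Lemma~\ref{lem:G}(ii). If $V_0(K)=\emptyset$, then $C_G(K)$ is
finite for a triple chosen as in Section~\ref{sec:proof}. Now run two
searches in parallel. The first looks for a point of $V_0(K)$. The
second applies the hypothetical algorithm to each pair $(C,G)$ in
turn, and stops when it finds one with $C_G(K)$ finite. Exactly one of
the searches terminates, and this decides whether $V_0(K)$ is empty.
\qed

\end{document}
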